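\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bpi}{\boldsymbol\pi}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title[Monotone schemes for discontinuous flux]{Convergence of monotone schemes for multidimensional conservation laws with discontinuous flux}
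\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that monotone finite difference schemes on a uniform grid converge, in every space dimension, for scalar conservation laws whose flux jumps across Lipschitz hypersurfaces. The interfaces may move and meet, and the grid is not fitted to them. The whole family of approximations converges strongly, with no genuine nonlinearity, crossing condition or $BV$ bound. We require that the scheme dissipate entropy and that the interfaces not resonate with the grid. In dimension two or more, the latter holds for almost every orientation of the grid.

\smallskip
The limit is the unique entropy solution associated with an effective $L^1$-dissipative germ, which depends on the scheme and on the position of the interface normal relative to the grid. In general this is not the vanishing viscosity germ. For instance, the Godunov scheme with exact interface Riemann solvers can converge to a solution with a spurious bottleneck, even where the normal flux is continuous.
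\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cauchy problems of the form
\begin{equation}\label{eq:law}
\partial_t u+\dv_x\mathfrak f(t,x,u)=0,\qquad u|_{t=0}=u_0,\qquad x\in\R^d,
\end{equation}
with a flux that jumps across hypersurfaces of space-time, arise when a nonlinear flow passes from one material to another. Examples are two-phase flow through different rocks, sedimentation, and traffic through zones of different capacity. For a smooth flux, the theory of Kruzhkov \cite{Kru} selects one solution, and consistent monotone schemes compute it (see \cite{CM} for the homogeneous case). For a discontinuous flux, both the convergence of a scheme and the identity of its limit are in question.

\subsection{Interface conditions and their numerical approximation}

Equation \eqref{eq:law} has infinitely many $L^1$-contractive solution semigroups \cite{AMG}. In one dimension they are described by \emph{germs}, that is, by sets of admissible pairs of one-sided traces \cite{AKR}. Andreianov and Mitrovi\'c \cite{AM} gave entropy inequalities which encode the vanishing viscosity germ in several dimensions without the crossing condition of \cite{KRT}. They proved well-posedness for genuinely nonlinear fluxes with Lipschitz interfaces, and they pointed out the agreement of their conditions with common numerical modeling assumptions. Uniqueness for a prescribed germ was later obtained for genuinely nonlinear $SBV$ fluxes in \cite{CDDG}. Mitrovi\'c \cite{Mit} has recently treated the vanishing viscosity limit without non-degeneracy, for $BV$ data and locally smooth interfaces.

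For numerical schemes the situation is as follows.

\smallskip\noindent$\bullet$ In one dimension there is an extensive convergence theory; see \cite{Tow,KRT,KT,AJG,AKR,AC}. It is known that the selected solution can depend on the scheme \cite{MJ}. On a half-line, the boundary condition actually realized by a monotone scheme is identified in \cite{FIM}.

\smallskip\noindent$\bullet$ In several dimensions, one can extract subsequences converging to weak solutions under a non-degeneracy assumption \cite{CMR}. Full convergence is known for fluxes with a special structure that provides explicit stationary solutions \cite{GTV}, and for models in which the interface is thickened \cite{BCL}.

\smallskip
We know of no result that decides, for general fluxes, whether a standard scheme converges when the interface is curved or oblique, and to what. The difficulty is that the grid sees such an interface as a staircase. The staircase does not flatten as the mesh is refined, it is usually not periodic, and it carries a discrete boundary layer for which no profile is known. The purpose of this paper is to answer both questions.

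\subsection{Monotone schemes on unfitted grids}\label{ss:setting}

Put $N=d+1$ and $X=(t,x)$. Let $\Omega_1,\dots,\Omega_M$ be disjoint open subsets of $\R^N$ with locally Lipschitz boundaries, whose closures cover $\R^N$. We call them \emph{materials} and denote by $\Sigma$ the union of their boundaries. On $\Sigma$, ``a.e.'' refers to $\cH^d$. We assume the following.
\begin{itemize}
\item[(F)] $\mathfrak f=f^\alpha$ in $\Omega_\alpha$, where $f^\alpha\in C^2(\R^N\times[0,1];\R^d)$ has bounded derivatives up to order two. The vectors $f^\alpha(X,0)=c^0$ and $f^\alpha(X,1)=c^1$ do not depend on $\alpha$ or $X$. At a.e.\ point of $\Sigma$ the normal is not parallel to the time axis.
\end{itemize}
A Lipschitz domain has density $1/2$ at a.e.\ point of its boundary. Hence a.e.\ $X\in\Sigma$ belongs to exactly two closures, with indices $\alpha^-<\alpha^+$, and near such a point $\Sigma$ is a Lipschitz graph. We write $n=n(X)$ for the unit normal pointing into $\Omega_{\alpha^+}$.

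Choose the unit of time so that $\Delta t=\Delta x=h$. For $j=(j_0,\dots,j_d)\in\Z^N$ with $j_0\ge0$, the approximation $u^h$ takes the value $u_j$ on $hj+[0,h)^N$. The values with $j_0=0$ are the cell averages of $u_0:\R^d\to[0,1]$. The scheme reads the medium through the labels
\[
\omega_j=\Bigl(\kappa(hj),\ \Bigl(\int m(Y)\mathbf 1_{\Omega_\alpha}(hj+hY)\,dY\Bigr)_{\alpha}\Bigr),
\qquad \kappa(X)=\min\{\alpha:X\in\overline{\Omega_\alpha}\},
\]
where $m$ is a fixed compactly supported probability density. Thus point values and volume fractions are both allowed. With finite stencils $B\subset\Z^N$ and $B_0\subset\{0\}\times\Z^d$, the scheme is
\begin{equation}\label{eq:scheme}
\begin{gathered}
u_{j+e_0}=H_j(u):=u_j-\sum_{i=1}^d\bigl(G_{i,j}(u)-G_{i,j-e_i}(u)\bigr),\\
G_{i,j}(u)=g_i\bigl(hj;\,(\omega_{j+z})_{z\in B};\,(u_{j+z})_{z\in B_0}\bigr),
\end{gathered}
\end{equation}
with continuous functions $g_i$. To \emph{freeze} the scheme at $X$ means to replace the first argument of $g_i$ by $X$. Labels are \emph{pure} if they are those of a single material $\alpha$. We assume:
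\begin{itemize}
\item[(S1)] \emph{Consistency.} For pure labels, $g_i(X;\cdot\,;k,\dots,k)=f_i^\alpha(X,k)$. For arbitrary labels this quantity equals $c_i^0$ if $k=0$ and $c^1_i$ if $k=1$.
\item[(S2)] \emph{Monotonicity.} For all labels and all small $h$, the map $H_j$ is nondecreasing in each value of $u\in[0,1]^{\Z^N}$. By continuity the same holds for the frozen schemes.
\item[(S3)] \emph{Dissipation.} Let $H$ be a frozen scheme with pure labels. If $w:\Z^d\to[0,1]$ satisfies $|H(w)-k|=H(w\vee k)-H(w\wedge k)$ at every site and for every $k\in[0,1]$, then $w$ is constant.
\end{itemize}
By (S1) and (S2), $0\le u^h\le1$. Condition (S3) says that a nonconstant grid function dissipates some Kruzhkov entropy. Under a strict CFL condition it holds for the Lax--Friedrichs scheme with strictly monotone numerical flux, whatever $\mathfrak f$ is. It also holds for the Godunov and Engquist--Osher schemes if no $f_i^\alpha(X,\cdot)$ is constant on an interval; see Lemma~\ref{lem:twopoint}.

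Call a vector \emph{rational} if it is a real multiple of a vector of $\Z^N$. Our last assumption is:
\begin{itemize}
\item[(R)] At a.e.\ $X\in\Sigma$, either $n(X)$ is irrational, or $\Sigma$ is a hyperplane near $X$ and the $g_i$ use the point values $\kappa$ only.
\end{itemize}
If $d\ge2$, Fubini's theorem shows that (R) holds for \emph{every} configuration after almost every rotation of the spatial grid. For schemes using point values, it holds in every orientation when $\Sigma$ is piecewise real-analytic, in particular when it is polyhedral.

\subsection{The results and the ideas of the proof}

Under these assumptions we prove the following.
\begin{itemize}
\item[(a)] For every datum $u_0$, the whole family $u^h$ converges in $L^1_{loc}$ (Theorem~\ref{th:conv}).
\item[(b)] Let $\cG(X)$ be the set of jumps which the scheme, frozen at $X$, preserves in the limit across the tangent hyperplane. Then $\cG(X)$ is a maximal and complete $L^1$-dissipative germ, and $\lim u^h$ is the unique $\cG$-entropy solution (Theorem~\ref{th:germ}).
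\item[(c)] In an explicit family of examples, the Godunov scheme selects a solution which violates the conditions of \cite{AM} (Theorem~\ref{th:example}).
\end{itemize}

We do not construct discrete profiles. Instead we show that the statistics of $u^h$ near a.e.\ point of $\Sigma$ define a translation-covariant probability law on solutions of the flat problem. Two such laws can be compared by the discrete Kato inequality. The main step is to shift one of the two staircases by a small random amount in the normal direction. This alters a small proportion of the faces, yet it makes the two solutions independent far from the interface (Proposition~\ref{prop:diss}). The resulting inequality is the one needed to double the variables for measure-valued solutions. No strong compactness and no strong traces are used.

Several tools are borrowed. Measure-valued solutions come from \cite{DiP}. Stationary laws and couplings are standard in the hydrodynamics of attractive particle systems \cite{Rez}, including systems with a blockage \cite{Bah}. The one-sided mollification is taken from \cite{IV} and the blow-up at the boundary from \cite{Vas}. The use of ordered families of solutions in Lemma~\ref{lem:self} is inspired by \cite{Bre}. Germs produced by homogenization appear, in one dimension, in \cite{CFM}.

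\subsection{Outline of the paper}

Section~\ref{sec:flat} treats a flat interface with frozen coefficients, to which everything else is reduced. Section~\ref{sec:general} deals with general interfaces: it contains the traces, the uniqueness argument and the convergence proof. In Section~\ref{sec:germ} we identify the limit and compute an example.

\section{Discrete layers along a flat interface}\label{sec:flat}

\subsection{Discrete entropy inequalities}

For grid functions $u,v$ put
\[
\Psi_{0,j}(u,v)=|u_{j+e_0}-v_{j+e_0}|,\qquad
\Psi_{i,j}(u,v)=G_{i,j}(u\vee v)-G_{i,j}(u\wedge v)\quad(i\ge1),
\]
and $\Div_j\Psi=\sum_{i=0}^d(\Psi_{i,j}-\Psi_{i,j-e_i})$. Then
\[
\Div_j\Psi(u,v)=|u_{j+e_0}-v_{j+e_0}|-H_j(u\vee v)+H_j(u\wedge v).
\]
By monotonicity, $|H_j(u)-H_j(v)|\le H_j(u\vee v)-H_j(u\wedge v)$. Hence, if $u$ solves \eqref{eq:scheme}, then for every grid function $v$ and every constant $k$,
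\begin{align}
\Div_j\Psi(u,v)&\le|v_{j+e_0}-H_j(v)|,\label{eq:kato}\\
\Div_j\Psi(u,k)&\le\sgn(u_{j+e_0}-k)\,(H_j(k)-k).\label{eq:kruz}
\end{align}
Set
\[
F^\alpha(X,k)=(k,f^\alpha(X,k)),\qquad Q^\alpha(X,u,k)=\sgn(u-k)\bigl(F^\alpha(X,u)-F^\alpha(X,k)\bigr).
\]
For pure labels and constant arguments, $(\Psi_{i,j})_i$ reduces to $Q^\alpha$. We use (S3) in the following form.
\begin{equation}\label{eq:rigid}
\begin{minipage}{0.85\textwidth}
If $u\in[0,1]^{\Z^N}$ solves a frozen scheme with pure labels and $\Div_j\Psi(u,k)=0$ for all $j$ and all rational $k$, then $u$ is constant.
\end{minipage}
\end{equation}

\begin{lemma}\label{lem:twopoint}
Let a frozen scheme with pure labels have two-point fluxes $g_i(u_j,u_{j+e_i})$, nondecreasing in the first argument and nonincreasing in the second. Let $H_j$ be strictly increasing in $u_j$. Suppose that for each $i$, either $f_i$ is constant on no interval or $g_i$ is strictly monotone in one argument. Then {\rm(S3)} holds.
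\end{lemma}

\begin{proof}
The equality in (S3) gives $H(w\vee k)=H(w)\vee k$ and $H(w\wedge k)=H(w)\wedge k$. If $w_j<k$, then $H_j(w\vee k)>H_j(w)$, so $H_j(w\vee k)=k$. This reads
\[
\sum_i\bigl[f_i(k)-g_i(k,w_{j+e_i}\vee k)\bigr]+\sum_i\bigl[g_i(w_{j-e_i}\vee k,k)-f_i(k)\bigr]=0 .
\]
All terms are nonnegative, so they vanish. If $w_j>k$, the same terms vanish with $\wedge$ in place of $\vee$. Suppose that $a=w_j\ne b=w_{j+e_i}$. Using both cells, we get $g_i(k,b)=f_i(k)=g_i(a,k)$ for all $k$ between $a$ and $b$. The first expression is nondecreasing in $k$ and the last is nonincreasing. So all three are constant, which is excluded.
\end{proof}

\subsection{Stationary layers and their ends}

In the rest of this section we fix a point $X$, two materials $\alpha^\pm$ and a vector $n\ne0$, and we freeze the scheme at $X$. Put
\[
q^\pm(u,k)=\pm\, Q^{\alpha^\pm}(X,u,k)\cdot n .
\]
These functions are symmetric in $(u,k)$. For pairs $\bnu=(\nu^-,\nu^+)$ and $\bmu=(\mu^-,\mu^+)$ of probability measures on $[0,1]$, define
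\begin{equation}\label{eq:B}
\cB(\bnu,\bmu)=\la\nu^+\otimes\mu^+,q^+\ra+\la\nu^-\otimes\mu^-,q^-\ra .
\end{equation}
We identify a pair of states $(a,b)$ with $(\delta_a,\delta_b)$.

Let $\Gamma$ be the closure of $n\cdot\Z^N$. It is $\R$ if $n$ is irrational, and a group $\beta\Z$ otherwise. Accordingly, $ds$ denotes Lebesgue measure or $\beta$ times counting measure. For $s\in\Gamma$, let $H^s$ and $\Psi^s$ refer to the frozen scheme with $h=1$ in the medium which is $\alpha^+$ on $\{Y:s+n\cdot Y>0\}$ and $\alpha^-$ elsewhere. Let $\cX=[0,1]^{\Z^N}$, with the product topology, and $(\tau_zu)_j=u_{j+z}$.

\begin{definition}
A \emph{layer} is a measurable family $(P_s)_{s\in\Gamma}$ of probability measures on $\cX$ such that, for a.e.\ $s$, the measure $P_s$ is carried by solutions of $u_{j+e_0}=H^s_j(u)$, $j\in\Z^N$, and
\begin{equation}\label{eq:cov}
(\tau_z)_\#P_s=P_{s+n\cdot z}\qquad\text{for all }z\in\Z^N .
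\end{equation}
\end{definition}

Fix a smooth nondecreasing function $\Theta$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put
\[
\Theta^\pm_{R,i}(s)=\Theta(\pm(s+n_i)-R)-\Theta(\pm s-R).
\]
This function has compact support, and $\int_\Gamma\Theta^\pm_{R,i}\,ds=\pm n_i$ because $n_i\in\Gamma$. Define
\[
E^\pm_R(P,k)=\sum_{i=0}^d\int_\Gamma\la P_s,\Psi^s_{i,0}(\cdot,k)\ra\,\Theta^\pm_{R,i}(s)\,ds .
\]

\begin{lemma}\label{lem:ends}
Let $P$ be a layer. Every sequence $R_l\to+\infty$ in $\Gamma$ has a subsequence along which the maps $s\mapsto P_{\pm R_l+s}$ converge weakly-$*$ to limits independent of $s$. These limits are the laws of constant grid functions, whose values have some distributions $\pi^\pm$. Along this subsequence,
\begin{equation}\label{eq:Elim}
E^\pm_{R_l}(P,k)\to\la\pi^\pm,q^\pm(\cdot,k)\ra .
\end{equation}
\end{lemma}

We call any such $\bpi=(\pi^-,\pi^+)$ a \emph{pair of ends} of $P$.

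\begin{proof}
We treat the sign $+$. Put $K_i(s)=\la P_s,\Psi^s_{i,0}(\cdot,k)\ra$. By \eqref{eq:cov},
\[
D_k(s):=-\la P_s,\Div_0\Psi^s(\cdot,k)\ra=-\sum_i\bigl(K_i(s)-K_i(s-n_i)\bigr).
\]
For $s\ge R_0$ with $R_0$ large, the labels involved are pure, and $D_k(s)\ge0$ by \eqref{eq:kruz}. Integrating against $\Theta(s-R_0)-\Theta(s-R)$ gives $E^+_{R_0}-E^+_R$, which is bounded in $R$. Thus $D_k$ is integrable near $+\infty$.

Let $P^\infty_s$ be a weak-$*$ limit of $P_{R_l+s}$. It satisfies \eqref{eq:cov} and is carried by solutions of the pure scheme. The nonnegative continuous function $-\Div_0\Psi(\cdot,k)$ has zero mean under $P^\infty_s$ for a.e.\ $s$. By \eqref{eq:cov} the same holds at every site. So $P^\infty_s$ is carried by constants, by \eqref{eq:rigid}. Now \eqref{eq:cov} says that $s\mapsto P_s^\infty$ is invariant under $n\cdot\Z^N$, which is dense in $\Gamma$. Hence it is a.e.\ constant. Finally, \eqref{eq:Elim} follows from $\int_\Gamma\Theta^+_{R,i}\,ds=n_i$.
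\end{proof}

\subsection{Dissipativity}

Further layers may sit between the scale of the grid and the macroscopic scale. The next definition allows for them.

\begin{definition}\label{def:adm}
A pair $\bnu$ is \emph{admissible} if there is a layer, all of whose pairs of ends $\bpi$ satisfy
\begin{equation}\label{eq:adm}
\la\nu^\pm,q^\pm(\cdot,k)\ra\le\la\pi^\pm,q^\pm(\cdot,k)\ra\qquad\text{for all }k\in[0,1].
\end{equation}
\end{definition}

This notion does not change when $n$ is multiplied by a positive number.

\begin{proposition}\label{prop:diss}
If $\bnu$ and $\bmu$ are admissible, then $\cB(\bnu,\bmu)\le0$.
\end{proposition}

\begin{proof}
Let $P$ and $P'$ be the two layers. Choose one sequence $R_l$ which produces ends $\bpi$ of $P$ and $\bpi'$ of $P'$. Using \eqref{eq:adm} twice and the symmetry of $q^\pm$, we get
\[
\cB(\bnu,\bmu)\le\cB(\bpi,\bmu)\le\cB(\bpi,\bpi').
\]
It remains to show that $\cB(\bpi,\bpi')\le0$.

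For $\theta\in\Gamma$ put $K^\theta_i(s)=\la P_s\otimes P'_{s+\theta},\Psi^s_{i,0}\ra$. By \eqref{eq:kato} and \eqref{eq:cov}, for a.e.\ $s$,
\begin{equation}\label{eq:shift}
\sum_i\bigl(K^\theta_i(s)-K^\theta_i(s-n_i)\bigr)\le r_\theta(s):=\sup_{v\in\cX}\bigl|H^{s+\theta}_0(v)-H^s_0(v)\bigr| .
\end{equation}
For $|\theta|\le1$, the functions $r_\theta$ are bounded by $1$ and vanish outside a fixed interval. As $\theta\to0$ they tend to zero, except at finitely many $s$. Hence
\[
e(\eps):=\sup_{\theta\in\Gamma,\ |\theta|\le\eps}\ \int_\Gamma r_\theta\,ds\ \longrightarrow\ 0\qquad(\eps\to0).
\]
If $\Gamma$ is discrete, then only $\theta=0$ occurs for small $\eps$, and $e(\eps)=0$.

Multiply \eqref{eq:shift} by $1-\Theta(s-R_l)-\Theta(-s-R_l)$ and integrate in $s$. Then average over $\theta\in\Gamma\cap[-\eps,\eps]$, and denote by $\bar P'_s$ the corresponding average of $P'_{s+\theta}$. We obtain
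\begin{equation}\label{eq:avg}
\sum_\pm\sum_i\int_\Gamma\la P_s\otimes\bar P'_s,\Psi^s_{i,0}\ra\,\Theta^\pm_{R_l,i}(s)\,ds\le e(\eps).
\end{equation}
The average in $\theta$ is an integral against a function in $L^1(\Gamma)$. Therefore $\bar P'_{\pm R_l+s}$ converges as a measure on $\cX$ for \emph{every} $s$, and not just weakly-$*$ in $s$. The product of a weakly-$*$ convergent sequence and a bounded pointwise convergent sequence converges weakly-$*$. Testing first with products of a function of $u$ and a function of $v$, we see that $P_{\pm R_l+s}\otimes\bar P'_{\pm R_l+s}$ converges weakly-$*$ to the product of the limits. By Lemma~\ref{lem:ends}, the left-hand side of \eqref{eq:avg} tends to $\cB(\bpi,\bpi')$. Now let $\eps\to0$.
\end{proof}

\section{Convergence for general interfaces}\label{sec:general}

From now on, at a point $X\in\Sigma$ the objects $q^\pm$ and $\cB$, and admissibility, refer to $X$, $\alpha^\pm(X)$ and $n(X)$.

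\subsection{Piecewise entropy solutions and their traces}

\begin{definition}\label{def:pw}
A Young measure $\nu=(\nu_X)_{t>0}$ on $[0,1]$ is a \emph{piecewise entropy solution} with datum $u_0$ if, for all $\alpha$, all $k\in[0,1]$ and all $0\le\varphi\in C^1_c(\Omega_\alpha)$,
\begin{multline}\label{eq:mv}
\int_{t>0}\bigl\la\nu_X,\ Q^\alpha(X,\cdot,k)\cdot\nabla\varphi-\sgn(\cdot-k)\dv_xf^\alpha(X,k)\,\varphi\bigr\ra\,dX\\
+\int|u_0-k|\,\varphi(0,x)\,dx\ge0 .
\end{multline}
A function $u$ is identified with $\delta_u$.
\end{definition}

Take $\varphi=\vartheta(x)(1-t/\tau)^+$ for $t\geq 0$, with $\vartheta\ge0$ supported in one material at $t=0$. This gives
\[
\limsup_{\tau\to0}\frac1\tau\int_0^\tau\!\!\int\vartheta\la\nu,|\cdot-k|\ra\le\int\vartheta|u_0-k| .
\]
By (F), $\Sigma\cap\{t=0\}$ is $\cH^d$-null. A partition of unity and an approximation of $u_0$ by step functions then yield
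\begin{equation}\label{eq:init}
\lim_{\tau\to0}\frac1\tau\int_0^\tau\!\!\int_K\la\nu_{t,x},|\cdot-u_0(x)|\ra\,dx\,dt=0\qquad\text{for all compact }K\subset\R^d .
\end{equation}

In $\Omega_\alpha\cap\{t>0\}$ the field $W_k=\la\nu_X,Q^\alpha(X,\cdot,k)\ra$ is bounded, and $\dv W_k\le C$. Cut-off functions at distance $\eta$ from $\partial\Omega_\alpha$ have gradients bounded in $L^1_{loc}$. Testing with them shows that $\dv W_k$ has locally finite mass up to $\partial\Omega_\alpha$. By the Gauss--Green formula for bounded divergence-measure fields \cite{CF}, there is $T^\alpha_k\in L^\infty_{loc}(\partial\Omega_\alpha\cap\{t>0\})$ such that
\begin{equation}\label{eq:green}
\int_{\Omega_\alpha}W_k\cdot\nabla\varphi\,dX+\int_{\Omega_\alpha}\varphi\,d(\dv W_k)=-\int_{\partial\Omega_\alpha}T^\alpha_k\varphi\,d\cH^d
\end{equation}
for all Lipschitz $\varphi$ with compact support in $\{t>0\}$. We write $T_k^\pm=T_k^{\alpha^\pm}$.

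\begin{lemma}\label{lem:trace}
For a.e.\ $X\in\Sigma\cap\{t>0\}$ there is a pair $\bnu_X$ of probability measures with the following properties. First, $T^\pm_k(X)=\la\nu^\pm_X,q^\pm(\cdot,k)\ra$ for all rational $k$. Second, every weak-$*$ limit $\tilde\nu$ of the Young measures $Y\mapsto\nu_{X+\delta Y}$, as $\delta\to0$, satisfies
\[
\la\tilde\nu_Y,q^\pm(\cdot,k)\ra=\la\nu^\pm_X,q^\pm(\cdot,k)\ra\quad\text{for all $k$ and a.e.\ $Y$ with }\pm n\cdot Y>0 .
\]
\end{lemma}

We call $\bnu_X$ the \emph{trace} of $\nu$. Only the functions $k\mapsto\la\nu_X^\pm,q^\pm(\cdot,k)\ra$ are determined, and only they enter $\cB$ and Definition~\ref{def:adm}.

\begin{proof}
We treat the side $+$ and drop the index. Choose a point $X$ where $\Sigma$ has a tangent plane and where, for all rational $k$, the following two properties hold: $X$ is a Lebesgue point of $T_k$, and $|\dv W_k|(B_\delta(X)\cap\Omega)=o(\delta^d)$. The second holds a.e.\ because this measure does not charge $\Sigma$; see \cite[Theorem 2.56]{AFP}.

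Let $\mathbb H=\{n\cdot Y>0\}$. Rescaling \eqref{eq:green} gives, for $\varphi\in C^1_c(\R^N)$,
\[
\int_{\mathbb H}\la\tilde\nu_Y,Q(X,\cdot,k)\ra\cdot\nabla\varphi\,dY=-T_k(X)\int_{\partial\mathbb H}\varphi\,d\cH^d .
\]
Thus $T_k(X)$ extends to a Lipschitz function of $k$, and the identity holds for all $k$. Put $a=\partial_kF(X,k)$ and $\chi_k(Y)=\la\tilde\nu_Y,\sgn(\cdot-k)\ra$. Differentiating in $k$, we find for a.e.\ $k$ and all $\varphi$ that
\[
\int_{\mathbb H}\chi_k\,a\cdot\nabla\varphi\,dY=\partial_kT_k(X)\int_{\partial\mathbb H}\varphi\,d\cH^d .
\]
If $a\cdot n\ne0$, this says that $\bigl(\chi_k+\partial_kT_k/(a\cdot n)\bigr)\mathbf 1_{\mathbb H}$ is invariant under translations along $a$, so it vanishes. If $a\cdot n=0$, test functions concentrated near $\partial\mathbb H$ show that $\partial_kT_k=0$. In both cases $\chi_k\,a\cdot n=-\partial_kT_k$ a.e.\ in $\mathbb H$.

It follows that $\la\tilde\nu_Y,q(\cdot,k)\ra-T_k(X)$ is independent of $k$ for a.e.\ $Y\in\mathbb H$. Its values at $k=0$ and $k=1$ add up to zero, because $Q(X,u,0)+Q(X,u,1)=(1,c^1-c^0)$ is a constant vector. So it vanishes. Take for $\nu_X^+$ any one of these measures $\tilde\nu_Y$.
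\end{proof}

\subsection{A uniqueness proof}

\begin{proposition}\label{prop:uniq}
Let $\nu$ and $\mu$ be piecewise entropy solutions with the same datum. If $\cB(\bnu_X,\bmu_X)\le0$ for a.e.\ $X\in\Sigma\cap\{t>0\}$, then $\nu=\mu=\delta_u$ for a function $u$.
\end{proposition}

\begin{proof}
Fix a material $\Omega$ and drop its index. Let $\varphi\ge0$ be smooth and supported in $\{t>0\}$, inside a Lipschitz chart of $\partial\Omega$. Choose a smooth probability density $\rho$ with compact support in an open cone pointing into $\Omega$ at all boundary points of the chart. With $\rho_\delta=\delta^{-N}\rho(\cdot/\delta)$, put
\[
\Phi(Y,Z)=\int_\Omega\varphi(X)\,\rho_\delta(Y-X)\,\rho_\delta(Z-X)\,dX .
\]
For small $\delta$, this function has compact support in $(\Omega\cap\{t>0\})^2$. If $n_\Omega$ is the inner unit normal, then
\[
(\nabla_Y+\nabla_Z)\Phi=\int_\Omega\nabla\varphi\,\rho_\delta\rho_\delta\,dX+\int_{\partial\Omega}\varphi\,n_\Omega\,\rho_\delta\rho_\delta\,d\cH^d,
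\]
with the same arguments in the two kernels.

Apply \eqref{eq:mv} to $\nu$ in the variable $Y$, with $k=v$, and integrate against $\mu_Z(dv)\,dZ$. Do the same with the roles exchanged, and add. By (F),
\begin{gather*}
|Q(Z,u,v)-Q(Y,u,v)|\le C|Y-Z|\,|u-v|,\\
|\dv_xf(Y,v)-\dv_xf(Z,u)|\le C\bigl(|u-v|+|Y-Z|\bigr).
\end{gather*}
Therefore
\[
\iint\Bigl\la\nu_Y\otimes\mu_Z,\ Q(Y,u,v)\cdot(\nabla_Y+\nabla_Z)\Phi+C|u-v|\bigl(\Phi+\delta|\nabla_Z\Phi|\bigr)+C\delta\Phi\Bigr\ra\ge0 .
\]

Let $\delta\to0$. The volume terms converge by continuity of translations. In the boundary term we may replace $Q(Y,\cdot)$ by $Q(X,\cdot)$. If $\Omega$ is the side $\pm$ at $X$, the integrand becomes $\varphi(X)\la\nu^\delta\otimes\mu^\delta,q^\pm\ra$, where $\nu^\delta=\int\rho(Y)\nu_{X+\delta Y}\,dY$ and likewise for $\mu$. Apply Lemma~\ref{lem:trace} to each factor in turn. It shows that every limit point of this bounded integrand equals $\varphi(X)\la\nu_X^\pm\otimes\mu_X^\pm,q^\pm\ra$, for a.e.\ $X$.

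The same computation applies to test functions supported inside $\Omega$, with no boundary term. Use a partition of unity and sum over the materials. For each compact set $K$ we obtain a constant $C_K$ such that
\[
\sum_\alpha\int_{\Omega_\alpha}\bigl\la\nu\otimes\mu,\ Q^\alpha\cdot\nabla\varphi+C_K|u-v|\varphi\bigr\ra\,dX\ \ge\ -\int_\Sigma\varphi\,\cB(\bnu_X,\bmu_X)\,d\cH^d\ \ge\ 0
\]
for all $\varphi\ge0$ supported in $K\cap\{t>0\}$. The time component of $Q^\alpha$ is $|u-v|$, and its space component is bounded by $C|u-v|$. Gronwall's lemma on backward cones, together with \eqref{eq:init}, gives $\la\nu\otimes\mu,|u-v|\ra=0$ a.e.
\end{proof}

\subsection{The convergence proof}

\begin{theorem}\label{th:conv}
Assume {\rm(F)}, {\rm(S1)--(S3)} and {\rm(R)}. For every measurable $u_0:\R^d\to[0,1]$, the approximations $u^h$ converge in $L^1_{loc}([0,\infty)\times\R^d)$ as $h\to0$. The limit is the only piecewise entropy solution with datum $u_0$ whose traces are a.e.\ admissible.
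\end{theorem}

Fix a sequence $h\to0$ along which $u^h$ generates a Young measure $\nu$. We may pass to further subsequences without changing $\nu$.

\begin{lemma}\label{lem:bulk}
For every $z\in\Z^N$, $u^h(\cdot+hz)-u^h\to0$ in $L^1_{loc}(\{t>0\})$. Moreover, $\nu$ is a piecewise entropy solution with datum $u_0$.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C^1_c(\Omega_\alpha\cap\{t>0\})$. Let $\Pi$ be a weak limit of the measures $h^N\sum_j\varphi(hj)\,\delta_{(hj,\tau_ju^h)}$ on $\R^N\times\cX$. For $\Pi$-a.e.\ $(X,u)$, the function $u$ solves the pure scheme frozen at $X$, so $\Div_z\Psi(u,k)\le0$. On the other hand, summation by parts gives
\[
h^N\sum_j\varphi(hj)\Div_{j+z}\Psi(u^h,k)=O(h).
\]
Thus $\Div_z\Psi(u,k)=0$ for $\Pi$-a.e.\ $(X,u)$, and $u$ is constant by \eqref{eq:rigid}. As $\Sigma$ is Lebesgue null, this proves the first claim.

Where the labels are pure, $H_j(k)-k=-h\dv_xf^\alpha(hj,k)+O(h^2)$. Multiply \eqref{eq:kruz} by $h^d\varphi(hj)$, where now $0\le\varphi\in C^1_c(\Omega_\alpha)$, and sum by parts over $j_0\ge0$. By the first claim we obtain \eqref{eq:mv} whenever $\nu_X(\{k\})=0$ for a.e.\ $X$. This excludes only countably many $k$. For an excluded $k\in(0,1)$, take the limits from above and from below and average them. For $k=0$ or $1$, one limit suffices, since $\dv_xf^\alpha(X,k)=0$.
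\end{proof}

The following lemma connects the curved interface with Section~\ref{sec:flat}.

\begin{lemma}\label{lem:link}
The trace $\bnu_X$ is admissible for a.e.\ $X\in\Sigma\cap\{t>0\}$.
\end{lemma}

\begin{proof}
We work in a cylinder $U\subset\{t>0\}$ with base $U'$ and orthonormal coordinates $(X',X'')$, in which only two materials occur. They are $\{\pm\sigma>0\}$, where $\sigma=X''-\psi(X')$ and $\psi$ is Lipschitz on $\R^d$. In this proof we take $n=\nabla\sigma$, a function of $X'$. Then $n\,dX'$ is the vector area element of $\Sigma$. By (R), it suffices to treat two cases in countably many such cylinders:
\begin{itemize}
\item[(i)] a.e.\ point $X'$ at which $n(X')$ is irrational;
\item[(ii)] a cylinder in which $\psi$ is affine, $n\cdot\Z^N=\beta\Z$, and only point values are used.
\end{itemize}
Define the rescaled level functions
\[
\mathsf s_j(Y)=h^{-1}\sigma(hj+hY)+\theta_h .
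\]
In case (i) take $\theta_h=0$. In case (ii) choose $\theta_h\in[0,\beta)$ so that $\mathsf s_j(0)\in\beta\Z$; this does not change the set of grid points where $\mathsf s_j>0$. In both cases the labels used near $j$ are those of the medium which is $\alpha^+$ on $\{\mathsf s_j>0\}$ and $\alpha^-$ elsewhere.

\smallskip\noindent\emph{Step 1: a two-scale limit.} The functions $\mathsf s_j$ are uniformly Lipschitz, and we give them the topology of locally uniform convergence. Consider the measures
\[
\Pi^h=h^d\sum_{hj\in U}\delta_{((hj)',\ \mathsf s_j,\ \tau_ju^h)} .
\]
For a ball $B'\Subset U'$ and a bounded interval $I$, a comparison with the volume of the grid cells gives
\begin{equation}\label{eq:count}
\Pi^h\bigl(X'\in B',\ \mathsf s(0)\in I\bigr)=|B'|\,\bigl(|I|+O(1)\bigr)+o(1),
\end{equation}
where $O(1)$ is uniform in $B'$ and $I$. So a subsequence converges vaguely to a measure $\Pi=dX'\otimes\Pi_{X'}$. Replacing $j$ by $j+z$ moves $(hj)'$ by $O(h)$. Hence, for a.e.\ $X'$, the measure $\Pi_{X'}$ is invariant under the maps $(\mathsf s,u)\mapsto(\mathsf s(\cdot+z),\tau_zu)$.

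We claim that
\begin{equation}\label{eq:affine}
\mathsf s(Y)=\mathsf s(0)+n(X')\cdot Y\qquad\text{for all $Y$, $\Pi$-a.e.}
\end{equation}
Let $\eta>0$. By the theorems of Rademacher, Egorov and Lusin, there is a compact set $K\subset U'$ with $|U'\setminus K|<\eta$, on which $\nabla\psi$ is continuous and $\psi$ is uniformly differentiable. Let $\tilde n$ be a continuous extension of $n|_K$ with the same bound. Fix $Y$ and $R$. If $(hj)'$ lies within distance $h$ of $K$, then
\[
\mathsf s_j(Y)-\mathsf s_j(0)-\tilde n((hj)')\cdot Y=o(1),
\]
uniformly in $j$. The other indices with $|\mathsf s_j(0)|\le R$ carry $\Pi^h$-mass at most $C_R\eta$ on compact subsets of $U'$, for small $h$. Indeed, the balls of radius $h/2$ around these points $hj$ are disjoint and lie over $U'\setminus K$, within distance $C_Rh$ of $\Sigma$. Also $\tilde n=n$ outside a set of $\Pi$-mass at most $C_R\eta$ in $\{|\mathsf s(0)|<R\}$. Let $h\to0$ and then $\eta\to0$. Using a countable dense set of $Y$, we obtain \eqref{eq:affine}.

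\smallskip\noindent\emph{Step 2: the limit is a layer.} By Step 1, the distribution of $s=\mathsf s(0)$ under $\Pi_{X'}$ is invariant under $n\cdot\Z^N$, and hence under $\Gamma$. In case (ii) it is carried by $\Gamma$. So in both cases it is a multiple of $ds$, and \eqref{eq:count} for long intervals shows that the multiple is $1$. Disintegrating over $s$ gives probability measures $P^{X}_s$ on $\cX$ which satisfy \eqref{eq:cov}. Here $X=(X',\psi(X'))$.

In case (i), for a.e.\ $s$ the affine function $s+n\cdot Y$ vanishes at no point of $\Z^N$. At such a function, each label depends continuously on $\mathsf s$. In case (ii) the functions $\mathsf s_j$ lie in a discrete set. In both cases the scheme passes to the limit, so that $P^X_s$ is carried by solutions of the scheme $H^s$ frozen at $X$. Thus $P^X$ is a layer.

\smallskip\noindent\emph{Step 3: comparison of the trace with the ends.} Let $0\le\varphi\in C^1_c(U)$. Let $R$ be so large that the labels involved in $H_j$ are pure whenever $\mathsf s_j(0)\ge R-\sup|n|-1$. Where $\mathsf s_j(0)\ge R$, inequality \eqref{eq:kruz} gives $\Div_j\Psi(u^h,k)\le Ch$. Multiply it by $h^d\varphi(hj)\Theta(\mathsf s_j(0)-R)$ and sum by parts.

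The terms in which the difference falls on $\varphi$ converge by Lemma~\ref{lem:bulk}. The terms in which it falls on $\Theta$ are, up to $o(1)$, integrals of a fixed continuous function with compact support against $\Pi^h$. By \eqref{eq:affine} we obtain
\[
-\int_{\sigma>0}W_k\cdot\nabla\varphi\,dX\le\int_{U'}\varphi(X)\,E^+_R(P^X,k)\,dX'+C\int_{\sigma>0}\varphi\,dX .
\]
In case (i) the notation $E^+_R$ is used here at every $X'$ for the corresponding integral against $\Pi_{X'}$.

The inequality extends to Lipschitz $\varphi$. Replace $\varphi$ by $\varphi\,(1-|\sigma|/\eta)^+$ and let $\eta\to0$. By \eqref{eq:green}, the left-hand side tends to $\int_\Sigma T_k^+\varphi\,d\cH^d$, and the last term tends to zero. Since $\varphi$ is arbitrary, Lemma~\ref{lem:trace} gives
\[
\la\nu^+_X,q^+(\cdot,k)\ra\le E^+_R(P^X,k)
\]
for a.e.\ $X$, with $q^+$ defined by the present vector $n$. This holds first for rational $k$ and large rational $R$, and then for all $k$ and all large $R$ by continuity. The side $-$ is treated with $\Theta(-\mathsf s_j(0)-R)$. Now \eqref{eq:Elim} yields \eqref{eq:adm} for every pair of ends of $P^X$.
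\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
By Lemmas~\ref{lem:bulk} and \ref{lem:link}, every Young measure generated by a subsequence of $u^h$ is a piecewise entropy solution with admissible traces. By Propositions~\ref{prop:diss} and \ref{prop:uniq}, any two such solutions with datum $u_0$ are equal to the same Dirac mass $\delta_u$. Hence the whole family converges strongly to $u$.
\end{proof}

\section{The effective germ}\label{sec:germ}

\subsection{The Riemann problem}

Fix $X\in\Sigma$ at which the conditions in (F) and (R) hold. The \emph{tangent problem} at $X$ has the two materials $\{\pm n\cdot Y>0\}$, the fluxes $f^{\alpha^\pm}(X,\cdot)$ and the scheme frozen at $X$. It satisfies all our hypotheses. At each point of its interface, the admissible pairs are those of the original problem at $X$.

Let $v^{a,b}$ be the limit of the scheme for the tangent problem, with datum $a$ on the side $-$ and $b$ on the side $+$. It exists by Theorem~\ref{th:conv}. Put $\phi^\pm(k)=F^{\alpha^\pm}(X,k)\cdot n$.

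\begin{definition}
The \emph{effective germ} $\cG(X)$ is the set of pairs $(a,b)\in[0,1]^2$ such that $v^{a,b}$ equals $a$ on $\{n\cdot Y<0\}$ and $b$ on $\{n\cdot Y>0\}$.
\end{definition}

\begin{lemma}\label{lem:riemann}
A pair of states belongs to $\cG(X)$ if and only if it is admissible. Such pairs satisfy $\phi^-(a)=\phi^+(b)$. For arbitrary $(a,b)$ one has $v^{a,b}=V(n\cdot(t,x)/t)$, where $V$ is monotone on each half-line and $(V(0-),V(0+))\in\cG(X)$. The function $V$ is nondecreasing in $(a,b)$.
\end{lemma}

\begin{proof}
The piecewise constant function with values $a,b$ is a piecewise entropy solution of the tangent problem, with trace $(a,b)$. So the first claim follows from Theorem~\ref{th:conv}. The pairs $(0,0)$ and $(1,1)$ belong to $\cG(X)$. Proposition~\ref{prop:diss}, applied with each of them, gives $\phi^-(a)=\phi^+(b)$.

The uniqueness class of Theorem~\ref{th:conv} is invariant under dilations, and under spatial translations parallel to the interface. Hence $v^{a,b}=V(y/t)$ with $y=n\cdot(t,x)$. It is an entropy solution of $v_t+\phi^\pm(v)_y=0$ for $\pm y>0$.

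Let $0<\xi_1<\xi_2$ be Lebesgue points of $V$. Extend $V|_{[\xi_1,\xi_2]}$ to $\R$ by the constants $V(\xi_1)$ and $V(\xi_2)$. The result is the entropy solution of a classical Riemann problem for $\phi^+$, so it is monotone. Thus $V$ is monotone on $(0,\infty)$, and likewise on $(-\infty,0)$. Its one-sided limits are the trace of $v^{a,b}$, which is admissible. Monotonicity in $(a,b)$ is inherited from the scheme.
\end{proof}

The next lemma shows that pairs of states are enough to test measure-valued traces.

\begin{lemma}\label{lem:self}
If $\cB(\bnu,\gamma)\le0$ for all $\gamma\in\cG(X)$, then $\cB(\bnu,\bnu)\le0$.
\end{lemma}

\begin{proof}
Let $a_\lambda$ and $b_\lambda$, $0<\lambda<1$, be the nondecreasing quantile functions of $\nu^-$ and $\nu^+$. Let $V_\lambda$ be the profile of $v^{a_\lambda,b_\lambda}$ and $\gamma_\lambda=(V_\lambda(0-),V_\lambda(0+))$. The scheme has finite speed of propagation. So there is $\Lambda$ such that $V_\lambda=a_\lambda$ for $\xi\le-\Lambda$ and $V_\lambda=b_\lambda$ for $\xi\ge\Lambda$. Put $\nu_\xi=\nu^\pm$ for $\pm\xi>0$, and let $\mu_\xi$ be the distribution of $\lambda\mapsto V_\lambda(\xi)$. Define
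\[
J(\nu,\mu)=\int_{-\Lambda}^\Lambda\la\nu_\xi\otimes\mu_\xi,|u-v|\ra\,d\xi .
\]

The entropy inequality on the rectangle $0<t<1$, $0<y<\Lambda$ reads
\[
\int_0^\Lambda|V_\lambda-k|\,d\xi\le\Lambda|b_\lambda-k|-q^+(b_\lambda,k)+q^+(V_\lambda(0+),k).
\]
There is a symmetric inequality on the side $-$. Integrate them against $\nu^\pm(dk)\,d\lambda$ and add. Since $\gamma_\lambda\in\cG(X)$,
\[
J(\nu,\mu)\le J(\nu,\nu)-\cB(\bnu,\bnu)+\int_0^1\cB(\bnu,\gamma_\lambda)\,d\lambda\le J(\nu,\nu)-\cB(\bnu,\bnu).
\]

By conservation, $\int_{-\Lambda}^\Lambda V_\lambda\,d\xi=\Lambda(a_\lambda+b_\lambda)-\phi^+(b_\lambda)+\phi^-(a_\lambda)$. The profiles are ordered in $\lambda$. Subtracting two of these identities and integrating over both parameters therefore gives the equality
\[
J(\mu,\mu)=J(\nu,\nu)-\cB(\bnu,\bnu).
\]
Combining the last two relations,
\begin{align*}
-\cB(\bnu,\bnu)&\ge2J(\nu,\mu)-J(\mu,\mu)-J(\nu,\nu)\\
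&=2\int_{-\Lambda}^\Lambda\int_0^1\bigl(\nu_\xi((k,1])-\mu_\xi((k,1])\bigr)^2\,dk\,d\xi\ge0 .\qedhere
\end{align*}
\end{proof}

\subsection{Characterization of the limit}

The following definition is the adapted entropy formulation of \cite{AKR}, written in terms of weak traces.

\begin{definition}
A function $u$ is a \emph{$\cG$-entropy solution} of \eqref{eq:law} if it is a piecewise entropy solution with datum $u_0$, and its trace satisfies $\cB(\bnu_X,\gamma)\le0$ for a.e.\ $X\in\Sigma\cap\{t>0\}$ and all $\gamma\in\cG(X)$.
\end{definition}

In other words, $T^-_a+T^+_b\le0$ for all $(a,b)\in\cG(X)$. The choices $(0,0)$ and $(1,1)$ show that $u$ is a weak solution of \eqref{eq:law}.

\begin{theorem}\label{th:germ}
Under the assumptions of Theorem~\ref{th:conv}, the limit of $u^h$ is the unique $\cG$-entropy solution of \eqref{eq:law}. For a.e.\ $X\in\Sigma$, the germ $\cG(X)$ has the following properties.
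\begin{itemize}
\item[(i)] It is $L^1$-dissipative: $\cB(\gamma,\gamma')\le0$ for all $\gamma,\gamma'\in\cG(X)$.
\item[(ii)] It is complete: every Riemann problem for the tangent equation has a self-similar solution with traces in $\cG(X)$.
\item[(iii)] It is maximal: if $\cB((a,b),\gamma)\le0$ for all $\gamma\in\cG(X)$, then $(a,b)\in\cG(X)$.
\end{itemize}
In particular, for a solution with strong traces $u^\pm$, the interface condition is equivalent to $(u^-,u^+)\in\cG(X)$ a.e.
\end{theorem}

\begin{proof}
Properties (i) and (ii) follow from Proposition~\ref{prop:diss} and Lemma~\ref{lem:riemann}. The limit $u$ has admissible traces, and the elements of $\cG(X)$ are admissible. So $u$ is a $\cG$-entropy solution, by Proposition~\ref{prop:diss}.

Let $v$ be another one. Then $\nu=\frac12(\delta_u+\delta_v)$ is a piecewise entropy solution, and its trace is the average of the two traces. By Lemma~\ref{lem:self}, $\cB(\bnu_X,\bnu_X)\le0$ a.e. Proposition~\ref{prop:uniq} with $\mu=\nu$ shows that $\nu$ is a Dirac mass, so $u=v$.

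Finally, a pair as in (iii) defines a piecewise constant $\cG$-entropy solution of the tangent problem. By the uniqueness just proved, this solution is $v^{a,b}$.
\end{proof}

\subsection{An example: the Godunov scheme}

Let $d\ge2$ and $p(k)=k(1-k)$. Take two materials $\pm$ with fluxes $f^\pm(k)=p(k)\,w^\pm$. Here the constant vectors $w^\pm$ have positive components, and $2\sum_i\max(w_i^-,w_i^+)<1$, which is a CFL condition. Consider the scheme
\begin{equation}\label{eq:godunov}
G_{i,j}(u)=\min\Bigl\{w_i^{\kappa(hj)}\,p\bigl(u_j\wedge\tfrac12\bigr),\ \ w_i^{\kappa(hj+he_i)}\,p\bigl(u_{j+e_i}\vee\tfrac12\bigr)\Bigr\}.
\end{equation}
This is the flux of \cite{AJG}. At each face it is the flux of the exact one-dimensional Riemann solution for the vanishing viscosity germ. Conditions (S1)--(S3) hold, the last by Lemma~\ref{lem:twopoint}.

\begin{theorem}\label{th:example}
Let the unit normal be $n=(0,n_1,\dots,n_d)$, with $n_1,\dots,n_d>0$. The largest flux carried by a pair in the effective germ of \eqref{eq:godunov} is
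\begin{equation}\label{eq:cap}
A=\frac14\sum_{i=1}^dn_i\min(w_i^-,w_i^+).
\end{equation}
Suppose that $w^+-w^-$ has components of both signs. Then, for the planar interface with normal $n$ and the datum $u_0=1/2$, the limit of the scheme violates the entropy conditions of \cite{AM}, and even the weaker ones of \cite{KRT}.
\end{theorem}

\begin{proof}
Take the planar interface and $u_0=1/2$. We claim that, at all times, $u_j\ge1/2$ in the material $-$ and $u_j\le1/2$ in the material $+$.

Assume this at one time level, and consider a cell $j$ in the material $-$. By monotonicity, to bound $H_j(u)$ from below we may lower all values in that material to $1/2$, and all other values to $0$. Since $n_i>0$, each neighbour $j-e_i$ lies in the material $-$. So the inflow in direction $i$ is $w^-_i/4$, while the outflow is at most $w^-_i/4$. Thus $H_j(u)\ge1/2$. The argument for the material $+$ is symmetric, and the claim follows by induction.

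Every face in direction $i$ that separates the two materials has the material $-$ behind it. By the claim, it carries exactly the flux $\frac14\min(w_i^-,w_i^+)$. Asymptotically there are $n_ih^{-d}$ such faces per unit area of $\Sigma$. Summing the scheme against a test function over the material $+$, we find that the traces $(a,b)\in\cG$ of the limit satisfy
\[
c^-p(a)=c^+p(b)=A,\qquad a\ge\tfrac12\ge b,\qquad\text{where }c^\pm=\sum_{i=1}^d n_iw_i^\pm .
\]
If a pair $(a',b')\in\cG$ carried a flux $A'>A$, then $a'<a$ and $b'>b$. This would give $\cB((a,b),(a',b'))=2(A'-A)>0$, which is impossible. This proves \eqref{eq:cap}.

The inequalities of \cite{AM} imply those of \cite{KRT}. On the interface the latter read
\[
q^-(a,k)+q^+(b,k)\le|\phi^+(k)-\phi^-(k)| .
\]
At $k=1/2$ this is $\frac14(c^-+c^+)-2A\le\frac14|c^+-c^-|$, that is, $A\ge\frac14\min(c^-,c^+)$. It fails when $w^+-w^-$ has components of both signs.
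\end{proof}

\begin{remark}
Take $d=2$, $w^-=\frac18(1,\theta)$ and $w^+=\frac18(\theta,1)$ with $0<\theta<1$, and let $n_1=n_2$. The normal flux is then continuous across the interface, and the constant $1/2$ is an exact solution. In the limit $h\to0$, the scheme transmits only the fraction $2\theta/(1+\theta)$ of the flux of this solution. By Theorem~\ref{th:germ}, the same bottleneck appears on curved interfaces: formula \eqref{eq:cap} applies at a.e.\ point with such a normal.
\end{remark}

\section{Conclusion}

Monotone dissipative schemes converge for multidimensional discontinuous-flux problems, without any fitting of the grid and without structural conditions relating the fluxes on the two sides. The interface condition satisfied by the limit is an effective one. It is determined by a planar Riemann problem for the scheme, and it keeps a memory of the grid directions. Consequently, a correct Riemann solver at each face does not guarantee the correct interface condition in several dimensions.

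The results are limited to uniform Cartesian grids satisfying (R), and the method gives no rate of convergence. We have not treated unstructured meshes, nor the design of schemes that realize a prescribed germ on an unfitted grid.

\end{document}
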